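\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vep}{\varepsilon}

\title[Ricci curvature and coupling generators]{Ricci curvature and coupling generators on graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Cheng, Li and Wu. A continuous time Markov chain on a locally finite graph contracts a transport cost at exponential rate $\kappa$ exactly when some coupling generator contracts the cost function at rate $\kappa$, and the best generator solves a transport problem between the jump rates. For necessity, we modify a coupling at time $t$ on an event of probability $O(t^2)$, so that its law divided by $t$ is exactly a family of coupling rates. For sufficiency, we apply one inequality for finite matrices to two test functions. No subsequence, duality theorem or martingale is used, and both the cost and the rates may be unbounded.
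\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generator, transport cost and curvature}
Let $S$ be the finite or countable vertex set of a graph, and let $J(x,x')\ge0$, $x'\ne x$, be jump rates along its edges. The graph is locally finite, so that each set
$$N_x=\{x\}\cup\{x'\ne x:\ J(x,x')>0\}$$
is finite. Put
$$
\LL f(x)=\sum_{x'\ne x}J(x,x')[f(x')-f(x)],\qquad \lambda(x)=\sum_{x'\ne x}J(x,x').
$$
We write $(P_t)$ for the minimal transition semigroup of $\LL$ and suppose that it is conservative: $P_t1=1$. Nothing else is assumed about the chain.

By a \emph{cost function} we mean any $c:S^2\to[0,\infty)$ which vanishes on the diagonal. For two nonnegative measures $\nu_1,\nu_2$ of equal finite mass, set
$$
T_c(\nu_1,\nu_2)=\inf_{\gamma}\sum_{x,y}c(x,y)\gamma(x,y)\in[0,\infty],
$$
where $\gamma$ runs over their couplings, that is, the nonnegative measures on $S^2$ with marginals $\nu_1$ and $\nu_2$. We are concerned with the contraction property
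\begin{equation}\label{contraction}
T_c(P_t(x,\cdot),P_t(y,\cdot))\le e^{-\kappa t}c(x,y),\qquad t\ge0,\ x,y\in S,
\end{equation}
where $\kappa\in\rr$, and with its infinitesimal form
\begin{equation}\label{Ric}
\limsup_{t\to0+}\frac{T_c(P_t(x,\cdot),P_t(y,\cdot))-c(x,y)}{t}\le-\kappa c(x,y),\qquad x,y\in S.
\end{equation}
For a metric $c=d$, the cost $T_d$ is the Wasserstein distance $W_{1,d}$. Then \eqref{Ric} is the continuous time version of Ollivier's Ricci curvature bound \cite{Oll09}, and is denoted by $Ric(\LL,d)\ge\kappa$.

\subsection{Earlier results}
Cheng, Li and Wu \cite[Theorem 2.1]{CLW} proved that \eqref{contraction} holds if and only if $\LL^\pi c\le-\kappa c$ for some coupling generator $\LL^\pi$ of $\LL$. They also computed the best such generator from $J$ \cite[Theorem 2.2]{CLW}.

To get necessity, they take optimal couplings of $P_h(x,\cdot)$ and $P_h(y,\cdot)$ and divide them by $h$. They then extract a subsequence along which all the rates converge, and pass to the limit in the cost through an exhaustion of $S^2$. The computation of the best generator is a separate argument, by tightness, lower semicontinuity and a comparison of different total jump rates. Sufficiency comes from It\^o's formula and Fatou's lemma for the coupled process. One must know for this that the process does not explode and has the right marginals; see Chen \cite[Chapter 5]{Chen04} for the general theory.

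Optimal coupling generators go back to Chen \cite{Chen94} and Zhang \cite{Zhang00}; see Kang and Lim \cite{KL25} for their history and for L\'evy processes. For metrics, Veysseire \cite{Vey12} derived \eqref{contraction} from \eqref{Ric} for a large class of Markov processes, by means of Zorn's lemma. M\"unch and Wojciechowski \cite{MW19} treated reversible chains with the graph distance. They expressed the curvature of Lin, Lu and Yau \cite{LLY11} through coupling rates, and obtained \eqref{contraction} by Kantorovich duality and a nonlinear cutoff semigroup. For finite state spaces see Pedrotti \cite[Section 5]{Ped23} and Salez \cite[Section 4.1]{Sal25}.

The comparison of $P_t$ with $I+t\LL$, which we also use, appears in \cite[Section 5]{MW19} and in Lakzian \cite{Lak26}. There the two kernels are shown to be close in Wasserstein distance, under additional hypotheses. For a general metric this distance can be infinite (Example \ref{example}), and a general cost has no triangle inequality.

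\subsection{Objective of the paper}
Our aim is to prove both theorems of \cite{CLW}, for every cost function, by elementary means. The results are theirs, and our contribution is the proof. It rests on two observations.

First, only a \emph{lower} bound on $T_c$ is needed for small $t$, and for this it is enough that $P_t$ be close to $I+t\LL$ in total variation. Indeed, moving a mass $\vep$ into the finite set $N_x\times N_y$ raises the cost by at most a constant times $\vep$, wherever this mass comes from. So there is no need to take a limit of couplings.

Second, a single test function, built from the chain killed outside a finite set, shows both that the coupled chain does not explode and that its marginals are right.

\subsection{Organization of the paper}
Section 2.1 contains the characterization of \eqref{contraction} and its proof. Section 2.2 gives the formula for the optimal generator, and an example.

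\section{Optimal coupling generators}

We begin by recalling how $P_t$ is built from finite matrices. View $\LL$ as the matrix with off-diagonal entries $J(x,x')$ and diagonal entries $-\lambda(x)$. For a finite set $A\subset S$, let $P_t^A$ be the exponential of the $A\times A$ block of $t\LL$, extended by zero. Then $P^A_t(x,x')$ is the probability that the chain started at $x$ is at $x'$ at time $t$ and has not yet left $A$. A path with finitely many jumps stays in a finite set, so
\begin{equation}\label{minimal}
0\le P_t^A(x,x')\uparrow P_t(x,x')\qquad\text{as }A\uparrow S.
\end{equation}
This standard description of the minimal semigroup (see \cite[Chapter 2]{And91}) holds for any locally finite rates on a countable set. If explosion has not been ruled out, the rows of the limit have mass at most $1$. This is the only fact about Markov chains that we use.

\subsection{Characterization by coupling generators}

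\begin{defn}
For $x\ne y$, let $\CC(x,y)$ be the set of nonnegative measures $q$ on $S^2\setminus\{(x,y)\}$ such that
\begin{equation}\label{rates}
\begin{aligned}
\sum_{y'}q(x',y')&=J(x,x')\quad\text{for all }x'\ne x,\\
\sum_{x'}q(x',y')&=J(y,y')\quad\text{for all }y'\ne y.
\end{aligned}
\end{equation}
Let $\CC(x,x)$ consist of the single measure $\sum_{x'\ne x}J(x,x')\delta_{(x',x')}$. A \emph{coupling generator} of $\LL$ is an operator
$$
\LL^\pi F(x,y)=\sum_{(x',y')}q_{x,y}(x',y')\,[F(x',y')-F(x,y)]
$$
with $q_{x,y}\in\CC(x,y)$ for each $(x,y)\in S^2$. It is \emph{$c$-optimal} if it minimizes $\LL^\pi c(x,y)$ at every $(x,y)$ among all coupling generators.
\end{defn}

By \eqref{rates}, every $q\in\CC(x,y)$ is carried by $N_x\times N_y$ and has mass at most $\lambda(x)+\lambda(y)$. So all the sums above are finite. Writing $(f\oplus g)(x,y)=f(x)+g(y)$, we have
\begin{equation}\label{sum}
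\LL^\pi(f\oplus g)=\LL f\oplus\LL g\qquad\text{for all }f,g:S\to\rr.
\end{equation}
The set $\CC(x,y)$ is a bounded polytope of finite dimension. It is not empty, since for $x\ne y$ the two coordinates may jump separately. Minimizing a linear function on each of these polytopes gives a $c$-optimal generator. We fix one and call it $\LL^*$.

\begin{thm}[{\cite[Theorem 2.1]{CLW}}]\label{main}
Let $c$ be a cost function.
\begin{enumerate}[\rm(a)]
\item For all $x,y\in S$,
$$
\liminf_{t\to0+}\frac{T_c(P_t(x,\cdot),P_t(y,\cdot))-c(x,y)}{t}\ge\LL^*c(x,y).
$$
\item For every $\kappa\in\rr$, each of \eqref{contraction} and \eqref{Ric} is equivalent to the existence of a coupling generator $\LL^\pi$ with
\begin{equation}\label{drift}
\LL^\pi c(x,y)\le-\kappa c(x,y)\qquad\text{for all }x\ne y.
\end{equation}
\end{enumerate}
For a metric $d$, therefore, $Ric(\LL,d)\ge\kappa$ is equivalent to \eqref{drift} with $c=d$.
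\end{thm}

\begin{proof}
{\bf (a).} Both sides vanish when $x=y$, so let $x\ne y$. For small $t>0$, the row $m_x=(I+t\LL)(x,\cdot)$ is a probability measure on $N_x$. On this finite set, $P_t(x,\cdot)\ge P_t^{N_x}(x,\cdot)=m_x+O(t^2)$ by \eqref{minimal}. Hence the total variation distance between $m_x$ and $P_t(x,\cdot)$ is
$$
\vep_x:=\sum_{x'\in N_x}\big(m_x(x')-P_t(x,x')\big)^+=O(t^2).
$$

Let $(X,Y)$ be any pair of random variables with marginal laws $P_t(x,\cdot)$ and $P_t(y,\cdot)$. We correct $X$ by the usual maximal coupling: keep it with probability $1\wedge\frac{m_x(X)}{P_t(x,X)}$, and otherwise redraw it from $(m_x-P_t(x,\cdot))^+/\vep_x$. The result $X'$ has law $m_x$, and $\pp(X'\ne X)=\vep_x$. Correct $Y$ to $Y'$ in the same way. Put $M=\max_{N_x\times N_y}c$. Since $(X',Y')\in N_x\times N_y$ and $c\ge0$,
$$
c(X',Y')\le c(X,Y)+M\,1_{\{(X',Y')\ne(X,Y)\}}.
$$
Now $m_x(x')=tJ(x,x')$ for $x'\ne x$, and likewise for $y$. So the law of $(X',Y')$, divided by $t$ and with its atom at $(x,y)$ removed, belongs to $\CC(x,y)$. By the minimality of $\LL^*$,
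$$
t\,\LL^*c(x,y)\le\ee\,c(X',Y')-c(x,y)\le\ee\,c(X,Y)-c(x,y)+M(\vep_x+\vep_y).
$$
The last term is $O(t^2)$ and does not depend on the coupling $(X,Y)$. Taking the infimum over couplings proves (a).

\medskip
{\bf (b).} Clearly \eqref{contraction} implies \eqref{Ric}, and by (a), \eqref{Ric} implies \eqref{drift} for $\LL^*$. Assume now \eqref{drift}; it holds on the diagonal too, where both sides are zero. Let $Q_t$ be the minimal semigroup of $\LL^\pi$. For finite $A\subset S$ let $Q^B_t$ be its truncation to $B=A^2$, so that $Q^B_t\uparrow Q_t$ as in \eqref{minimal}.

For functions $F_t$ on $S^2$ which are differentiable in $t\ge0$, we have the comparison principle
\begin{equation}\label{comparison}
\left.\begin{aligned}
\partial_tF_t&\ge\LL^\pi F_t&&\text{on }B\\
F_t&\ge0&&\text{off }B
\end{aligned}\right\}
\quad\Longrightarrow\quad Q^B_tF_0\le F_t\quad\text{on }B.
\end{equation}
Indeed, on $B$ we have $\LL^\pi(1_BF_s)\le\LL^\pi F_s$, so for $0\le s\le t$,
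$$
\partial_s\big(Q^B_{t-s}F_s\big)=Q^B_{t-s}\big(\partial_sF_s-\LL^\pi(1_BF_s)\big)\ge0.
$$
We apply \eqref{comparison} twice.

\emph{The cost.} Take $F_t=e^{-\kappa t}c$, which is allowed by \eqref{drift}. Letting $A\uparrow S$, we get $Q_tc\le e^{-\kappa t}c$ by monotone convergence.

\emph{The marginals.} For $f,g:S\to[0,1]$, take
$$F_t=1-(P^A_tf\oplus P^A_tg).$$
On $B$ we have $\partial_tF_t=\LL^\pi F_t$ by \eqref{sum}, and $F_0=1-(f\oplus g)$. Off $B$, one of the two summands is $0$ and the other is at most $1$, so $F_t\ge0$. Letting $A\uparrow S$ in \eqref{comparison}, we get by dominated convergence
$$
Q_t(f\oplus g)-Q_t1\ \ge\ (P_tf\oplus P_tg)-1.
$$
The choice $f=g=1$ gives $Q_t1\ge1$, hence $Q_t1=1$. The choices $(f,g)=(1_{\{z\}},0)$ and $(0,1_{\{z\}})$, $z\in S$, then show that the two marginals of $Q_t((x,y),\cdot)$ dominate $P_t(x,\cdot)$ and $P_t(y,\cdot)$. All of these are probability measures, so equality holds.

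Thus $Q_t((x,y),\cdot)$ is a coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ whose cost is at most $e^{-\kappa t}c(x,y)$. This is \eqref{contraction}.
\end{proof}

\begin{remark}
Inequality \eqref{comparison} is the familiar minimum principle for a finite system of linear equations. Its first application is the matrix form of the supermartingale argument in \cite{CLW}. The second proves the classical fact \cite[Chapter 5]{Chen04}, on which that argument also relies, that a coupling generator of a conservative chain generates a conservative coupling of it.
\end{remark}

\begin{remark}
The standing assumptions of \cite{CLW} include connectedness, positive recurrence, and the symmetry and strict positivity of $c$ off the diagonal. None of them was used above.
\end{remark}

\subsection{Formula for the optimal generator}
The proof above did not require knowing $\LL^*$. To compute it, we add false jumps, as in \cite{CLW}, until the two rate measures have the same mass.

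\begin{thm}[{\cite[Theorem 2.2]{CLW}}]\label{construction}
For each pair $x\ne y$, choose any $\Lambda=\Lambda(x,y)\ge\lambda(x)+\lambda(y)$ and set
$$
J^\Lambda_z=(\Lambda-\lambda(z))\,\delta_z+\sum_{z'\ne z}J(z,z')\,\delta_{z'},\qquad z\in\{x,y\}.
$$
Let $q_{x,y}$ be any coupling which attains $T_c(J^\Lambda_x,J^\Lambda_y)$, with its atom at $(x,y)$ removed. Together with the prescribed rates on the diagonal, these rates define a $c$-optimal coupling generator. Moreover,
$$
\LL^*c(x,y)=T_c(J^\Lambda_x,J^\Lambda_y)-\Lambda\,c(x,y).
$$
\end{thm}

\begin{proof}
Any $q\in\CC(x,y)$ has mass $|q|\le\Lambda$, so $\gamma=q+(\Lambda-|q|)\delta_{(x,y)}$ is a nonnegative measure of mass $\Lambda$. By \eqref{rates}, its first marginal agrees with $J^\Lambda_x$ away from $x$, and therefore at $x$ too. Likewise its second marginal is $J^\Lambda_y$. Conversely, removing the atom at $(x,y)$ from a coupling of $J^\Lambda_x$ and $J^\Lambda_y$ leaves an element of $\CC(x,y)$. Under this bijection,
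$$
\sum_{(x',y')}q(x',y')[c(x',y')-c(x,y)]=\sum_{(x',y')}c(x',y')\gamma(x',y')-\Lambda\,c(x,y),
$$
so minimizers correspond to minimizers.
\end{proof}

\begin{remark}
For the graph distance and large $\Lambda$, the same correspondence is used in the proof of \cite[Proposition 2.4]{MW19}. See also \cite{BHLY20} and \cite[Section 5]{Ped23}.
\end{remark}

We end by showing that the one-sided estimate in Theorem \ref{main}(a) cannot be made two-sided, even for a metric.

\begin{example}[$M/M/\infty$ queue]\label{example}
On $S=\nn$, take $J(n,n+1)=1$ and $J(n,n-1)=n$, with the metric
$$d(x,y)=\sum_{n\ge0}(n!)^2\,\big|1_{\{x>n\}}-1_{\{y>n\}}\big|.$$
Fix $t>0$. Then $P_t(0,\cdot)$ is the law of a Poisson variable $Z$ of mean $1-e^{-t}$. Also, $P_t(1,\cdot)$ is the law of $Z+\xi$, where $\xi$ is an independent Bernoulli variable of mean $e^{-t}$. Consequently
$$
\begin{aligned}
W_{1,d}(P_t(0,\cdot),P_t(1,\cdot))&\ge\sum_{n\ge0}(n!)^2\,[\pp(Z+\xi>n)-\pp(Z>n)]\\
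&=e^{-t}\sum_{n\ge0}(n!)^2\,\pp(Z=n)=\infty,
\end{aligned}
$$
whereas $\LL^*d(0,1)$ is finite. Since $\ee\,d(0,Z)=\infty$, the distance $W_{1,d}$ between $P_t(0,\cdot)$ and $(I+t\LL)(0,\cdot)$ is infinite as well, for all $0<t\le1$.
\end{example}

\end{document}
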